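\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\prot}{\mathcal{P}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\supp}[1]{\llbracket #1\rrbracket}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\init}{\mathit{init}}
\newcommand{\fin}{\mathit{fin}}

\keywords{population protocols, stabilization time, leaders, cut-offs, Petri nets}

\begin{document}

\title[Stabilization Takes Logarithmic or Linear Time]{Stabilization Takes Logarithmic or Linear Time,\\ With or Without a Leader}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a population protocol, $n$ indistinguishable finite-state agents meet in random pairs and decide a predicate of their inputs. The protocol stabilizes when the correct answer has been reached and can no longer be lost. Every computable predicate has a protocol that stabilizes in expected parallel time $O(n)$. Belleville, Doty and Soloveichik proved that this is optimal for leaderless protocols and predicates that are not eventually constant. They left open whether a leader helps, and how fast one can decide eventually constant predicates such as ``at least two agents have input~$a$''.

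We answer both questions. Call a predicate a counting predicate if it is a Boolean combination of comparisons of a single input with a constant. We show that every counting predicate has a leaderless protocol with expected stabilization time $O(\log n)$, and that every other predicate requires time $\Omega(n)$, even with leaders. In particular, a leader does not speed up majority or parity. The lower bound follows from a lemma about arbitrary Petri nets. The same lemma gives linear lower bounds for halving and for the minimum in the presence of leaders, and shows that a rendez-vous protocol which reaches its final configuration in sublinear time has a cut-off.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Population protocols, rendez-vous protocols and chemical reaction networks describe large collections of identical finite-state agents that interact in pairs. One can ask what such a system is able to do when the population is large, and how long it takes to do it. For both questions it matters whether the population contains a \emph{leader}, a distinguished agent that can coordinate the others.

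For the first question the effect of a leader is known to be enormous. The cut-off problem asks whether all sufficiently large populations can move from an initial to a final state. With a leader it is as hard as Petri net reachability~\cite{HS20}. Without a leader, Balasubramanian, Esparza and Raskin solved it in polynomial time~\cite{BER23}. Their Scaling and Insertion Lemmas execute many copies of a run side by side, which is impossible if each copy needs the leader.

This paper is about the second question. In a population protocol~\cite{AADFP06}, a uniformly random pair of agents interacts at each step, and $n$ steps count as one unit of time. The agents have to agree on the value of a predicate $\varphi(x_1,\dots,x_k)$, where $x_i$ is the number of agents with input $i$. The predicates that can be computed with probability one are the semilinear ones, with or without leaders~\cite{AAER07,EGLM17}. An execution \emph{converges} when the outputs change for the last time. It \emph{stabilizes} when it enters a configuration from which they cannot change any more. Only in the second case does the configuration itself guarantee the answer.

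Angluin, Aspnes and Eisenstat showed that with a leader every semilinear predicate has a protocol that converges in polylogarithmic time~\cite{AAE08}. Kosowski and Uzna\'nski obtained convergence in time $O(n^{\varepsilon})$ without a leader~\cite{KU18}. These protocols rely on a slow backup computation to correct rare errors, and the best general bound on stabilization is $O(n)$~\cite{AAE08,CGHE24}. On the side of lower bounds, Doty and Soloveichik proved that electing a leader takes linear time~\cite{DS18}, and Alistarh et al.\ proved lower bounds for leaderless majority~\cite{AAEGR17}. Belleville, Doty and Soloveichik~\cite{BDS17} showed that a leaderless protocol needs time $\Omega(n)$ unless its predicate is \emph{eventually constant}, that is, constant on the inputs in which all $x_i$ are large.

Two questions are left open in~\cite{BDS17}. The first is whether a leader allows sublinear stabilization for predicates like majority or parity. The known proofs do not apply, for much the same reason as above: they use a second part of the population to produce many agents in every relevant state, and this cannot be done if those states depend on the leader. The second question concerns the eventually constant predicates. The \emph{detection predicates}, which are the Boolean combinations of the conditions $x_i\ge 1$, are decided in time $O(\log n)$ by an epidemic. Already for $x_1\ge2$ no sublinear protocol was known. Chen et al.~\cite{CCDS17} showed that only detection predicates can be decided by protocols that are fast from \emph{every} reachable configuration.

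\begin{table}[t]
\begin{tabular}{p{6.6cm}|c|c}
\textbf{Earlier work} \cite{AAE08,CCDS17,BDS17} & Without leaders & With leaders\\ \hline
Detection predicates & $O(\log n)$ & $O(\log n)$\\
Other eventually constant predicates & $O(n)$ & $O(n)$\\
All other semilinear predicates & $\Theta(n)$ & $O(n)$
\end{tabular}

\bigskip
\begin{tabular}{p{6.6cm}|c|c}
\textbf{This paper} & Without leaders & With leaders\\ \hline
Counting predicates & $O(\log n)$ & $O(\log n)$\\
All other semilinear predicates & $\Theta(n)$ & $\Theta(n)$
\end{tabular}

\bigskip
\caption{Optimal expected stabilization time. The bounds $O(\log n)$ are tight for all predicates that take both values infinitely often.}
\label{table:results}
\end{table}

We settle both questions and obtain the classification at the bottom of Table~\ref{table:results}. The \emph{counting predicates}, which are the Boolean combinations of conditions $x_i\ge c$, can be computed in time $O(\log n)$ without a leader. All other predicates need time $\Omega(n)$, with any fixed multiset of leaders. So no predicate has an intermediate complexity, and the separation between convergence and stabilization in~\cite{AAE08} is unavoidable. The lower bound holds in a strong form. If one more agent of an input that is already frequent would change the answer, then the probability of stabilizing within time $t$ is $O(t/n)$.

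The lower bound follows from a result on Petri nets which we call the Absorption Lemma. A fast execution contains no \emph{bottleneck}, that is, no interaction between two agents in rare states. The lemma says that runs without bottlenecks can be enlarged so that they absorb additional input tokens without a trace. Bottlenecks, and the idea of ordering states by the last time they are frequent, come from~\cite{CCDS17,DS18}. The new step is to obtain the auxiliary tokens from the well-quasi-order on runs of Jan\v{c}ar and Leroux~\cite{Jan90,Ler11}. It provides additional tokens along a single run, and so takes over the role that copies of a run play in the Insertion Lemma of~\cite{BER23}.

For the upper bound, agents prove that they are distinct by acquiring incompatible labels. Labels are finite and cannot be taken back, so an agent has only a constant number of choices. We use a phase clock in the style of~\cite{AAE08,GS18} to postpone each choice until it is almost certain to separate two agents.

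Section~\ref{sec:prelim} fixes the model and states the main theorem. Section~\ref{sec:lemmas} proves the Pumping and Absorption Lemmas. Sections~\ref{sec:lower} and~\ref{sec:upper} contain the linear lower bound and the logarithmic upper bound. Section~\ref{sec:more} treats functions and cut-offs.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Multisets}
A multiset over a finite set $E$ is a vector $M\in\nn^E$. Multisets are added and compared componentwise, and we identify an element of $E$ with the corresponding singleton. The size of $M$ is $|M|=\sum_e M(e)$ and its support is $\supp{M}=\{e: M(e)>0\}$. We say that $M$ \emph{lives on} $X$ if $\supp{M}\subseteq X$. The $i$-th unit vector of $\nn^k$ is $e_i$.

A subset of $\nn^k$ is \emph{linear} if it has the form $a+\nn p_1+\dots+\nn p_r$ with $a,p_1,\dots,p_r\in\nn^k$, and \emph{semilinear} if it is a finite union of linear sets. The semilinear sets are the sets definable in Presburger arithmetic~\cite{GSp66}.

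\begin{prop}\label{prop:semilinear}
Every infinite sequence $(x_j)$ in a semilinear set $S$ has an infinite subsequence in which $m<m'$ implies $x_m\le x_{m'}$ and $x_m+J(x_{m'}-x_m)\in S$ for all $J\in\nn$.
\end{prop}

\begin{proof}
Infinitely many $x_j$ lie in one linear subset of $S$. Choose a vector of coefficients for each of them. By Dickson's lemma these vectors have an infinite nondecreasing subsequence.
\end{proof}

\subsection{Petri nets}
A \emph{Petri net} consists of a finite set $P$ of places and a finite set of transitions. Each transition $t$ has multisets $\mathit{pre}(t),\mathit{post}(t)\in\nn^P$ of tokens that it consumes and produces. A \emph{marking} is a multiset over $P$. There is a \emph{step} $M\xrightarrow{t}M'$ if $M\ge\mathit{pre}(t)$ and $M'=M-\mathit{pre}(t)+\mathit{post}(t)$. A \emph{run} is a finite sequence of consecutive steps, and $M\reach M'$ means that some run leads from $M$ to $M'$. We frequently use \emph{monotonicity}: $M\reach M'$ implies $M+D\reach M'+D$ for every marking $D$.

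\begin{defi}
A step $M\xrightarrow{t}M'$ is a \emph{$b$-bottleneck} if $t$ consumes at least two tokens from the set of places $\{p: M(p)\le b\}$. A run is \emph{$b$-free} if none of its steps is a $b$-bottleneck.
\end{defi}

\subsection{Population protocols and stabilization time}

\begin{defi}
A \emph{population protocol} $\prot$ with $k$ inputs consists of a finite set $Q$ of states, input states $\iota_1,\dots,\iota_k\in Q$, a multiset $L\in\nn^Q$ of leaders, an output map $O:Q\to\{0,1\}$, and for each $(p,q)\in Q^2$ a probability distribution on successor pairs $(p',q')\in Q^2$. It is \emph{leaderless} if $L=0$, and \emph{deterministic} if every pair has exactly one successor.
\end{defi}

A configuration is a multiset of states. The initial configuration for $x\in\nn^k$ is
\[ I(x)=L+\sum_i x(i)\,\iota_i .\]
We write $n=|I(x)|$ and assume $n\ge2$. In each step a uniformly random ordered pair of distinct agents is chosen, called \emph{initiator} and \emph{responder}, and their states are replaced by a successor pair. We regard $\prot$ as a Petri net with set of places $Q$. It has a transition that consumes $p+q$ and produces $p'+q'$ whenever $(p',q')$ is a successor of $(p,q)$ with positive probability.

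A configuration is \emph{$\beta$-stable} if, in all configurations reachable from it, every agent has output $\beta$. The protocol \emph{computes} $\varphi:\nn^k\to\{0,1\}$ if, for all $x$, every configuration reachable from $I(x)$ can reach a $\varphi(x)$-stable configuration. The \emph{stabilization time} $T(x)$ is the number of steps from $I(x)$ until the first $\varphi(x)$-stable configuration, divided by~$n$. Constants in asymptotic notation may depend on the protocol, but not on the input.

\begin{defi}
A predicate $\varphi$ is a \emph{counting predicate} if there is $c\ge 1$ such that $\varphi(x)$ depends only on the numbers $\min(x(1),c),\dots,\min(x(k),c)$.
\end{defi}

\begin{exa}
The predicate ``$x(1)\ge 2$ and $x(2)\ne 7$'' is a counting predicate. Majority and parity are not. The predicate ``$x(1)=1$ and $x(2)$ is odd'' is eventually constant, but is not a counting predicate.
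\end{exa}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\varphi$ be a semilinear predicate.
\begin{enumerate}
\item If $\varphi$ is a counting predicate, then it is computed by a deterministic leaderless protocol with $\Ex[T(x)]=O(\log n)$ on all inputs.
\item Otherwise, for every protocol that computes $\varphi$, with or without leaders, there is $\kappa>0$ such that $\Ex[T(x)]\ge\kappa n$ for infinitely many inputs $x$.
\end{enumerate}
\end{thm}

Part (2) is tight, because every semilinear predicate is computed by a leaderless protocol with $\Ex[T(x)]=O(n)$~\cite{AAE08,CGHE24}. The tightness of part (1) is shown in Proposition~\ref{prop:log}.

\section{The Pumping and Absorption lemmas}\label{sec:lemmas}

Throughout this section we fix an arbitrary Petri net.

\subsection{The Pumping Lemma}
A pump describes additional tokens that travel along a given run. They may borrow tokens of the run, such as the leader, as long as they give them back.

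\begin{defi}
Let $\rho$ be a run with markings $M_0,\dots,M_\ell$. A pair $(D,D')$ of markings is a \emph{pump} of $\rho$ if there are markings $D=D_0,D_1,\dots,D_{\ell+1}=D'$ such that
\[ M_i+D_i\reach M_i+D_{i+1}\qquad\text{for all } 0\le i\le \ell .\]
\end{defi}

\begin{prop}\label{prop:pumps}
Let $\rho$ be a run from $I$ to $F$.
\begin{enumerate}
\item If $(D,D')$ is a pump of $\rho$, then $I+D\reach F+D'$.
\item Every pair $(D,D)$ is a pump of $\rho$, and so is every pump of a prefix of $\rho$.
\item The sum of two pumps of $\rho$ is a pump of $\rho$.
\item If $(D,D')$ is a pump of $\rho$ and $D'\reach D''$, then $(D,D'')$ is a pump of $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), alternate the runs from the definition with the steps of $\rho$. For (2), continue the sequence $(D_i)$ by a constant. For (3), let $(D_i)$ and $(E_i)$ be the two sequences. By monotonicity,
\[ M_i+D_i+E_i\reach M_i+D_{i+1}+E_i\reach M_i+D_{i+1}+E_{i+1}.\]
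For (4), observe that $M_\ell+D_\ell\reach M_\ell+D'\reach M_\ell+D''$.
\end{proof}

The next lemma is due to Jan\v{c}ar~\cite{Jan90} and Leroux~\cite{Ler11}. We include the short argument.

\begin{lem}[\textbf{Pumping Lemma}]\label{lem:pump}
There is a well-quasi-order $\sqsubseteq$ on runs with the following property. If $\rho$ leads from $I$ to $F$, $\rho'$ leads from $I'$ to $F'$, and $\rho\sqsubseteq\rho'$, then $(I'-I,F'-F)$ is a pump of $\rho$.
\end{lem}

\begin{proof}
View a run as a word whose letters are the pairs $(M,t)$ of a marking and the transition fired at it. Let $(M,t)\le(M',t')$ if $M\le M'$ and $t=t'$. Put $\rho\sqsubseteq\rho'$ if $I\le I'$, $F\le F'$, and the word of $\rho$ embeds into the word of $\rho'$. This is a well-quasi-order by the lemmas of Dickson and Higman.

Suppose $\rho\sqsubseteq\rho'$. The $i$-th step of $\rho$, which leads from $M_{i-1}$ to $M_i$, is matched with a step of $\rho'$ from $M_{i-1}+D_i$ to $M_i+D_i$, for some marking $D_i$. Put $D_0=I'-I$ and $D_{\ell+1}=F'-F$. The unmatched portions of $\rho'$ show that $M_i+D_i\reach M_i+D_{i+1}$.
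\end{proof}

\subsection{The Absorption Lemma}
We begin with an example of the situation that the lemma describes.

\begin{exa}
Consider the transitions $\ell+a\to\ell+f$ and $f+a\to 2f$. From $\ell+2j\cdot a$, fire the first one $j$ times and then the second one $j$ times. This run is $(j-1)$-free and ends in $\ell+2j\cdot f$. The last tokens on $a$ have to disappear without meeting the leader $\ell$. They do so by using tokens on $f$ as fuel, and an additional token on $a$ could disappear in the same way. Notice that no fuel can be produced without the leader.
\end{exa}

\begin{lem}[\textbf{Absorption Lemma}]\label{lem:absorb}
For $j\in\nn$ let $\rho_j$ be a $b_j$-free run from $I_j$ to $F_j$, where $b_j\to\infty$. Let $X$ be a set of places such that $I_j(p)\to\infty$ for all $p\in X$. Then there are a set $\Gamma$ of places and indices $m<m'$ such that $\Delta:=I_{m'}-I_m$ is a marking and the following hold.
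\begin{enumerate}
\item For every marking $G$ living on $\Gamma$ there is $j$ with $F_m+G\le F_j$.
\item There is a marking $G_0$ living on $\Gamma$ such that $(\Delta,G_0)$ is a pump of $\rho_m$.
\item For every marking $E$ living on $X$ and every sufficiently large $J\in\nn$, there is a marking $G$ living on $\Gamma$ such that $(E+J\Delta,G)$ is a pump of $\rho_m$.
\end{enumerate}
\end{lem}

\begin{proof}
The idea is as follows. We start with the set $\Gamma$ of places that are large at the end, and go backwards through the runs. After the last moment at which a place outside $\Gamma$ is large, tokens outside $\Gamma$ never interact with each other. Almost all of them disappear, and so some of them disappear using only fuel from $\Gamma$. We add their places to $\Gamma$ and repeat. To obtain fuel on the new places, we pump the run only up to that moment and keep the additional tokens. They come with unwanted tokens on other places, but these can in turn be removed with fuel from the earlier sets. The formal proof has three stages.

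\paragraph*{First stage: the levels.}
Every sequence of markings has a subsequence in which each component is either constant or strictly increasing. We call such a sequence \emph{uniform}, and we call the places of the second kind its \emph{growing places}. We pass to subsequences of $(\rho_j)$ finitely many times, keeping the original indices.

We construct sets $\Gamma_0\subsetneq\Gamma_1\subsetneq\dots\subsetneq\Gamma_s$ with $X\subseteq\Gamma_s$. For each $0\le h\le s$ we also select a position in every run $\rho_j$, whose marking we call $C^h_j$. The following properties will hold.
\begin{itemize}
\item[(a)] The sequence $(C^h_j)_j$ is uniform. If $U_h$ is its set of growing places, then $\Gamma_h=U_0\cup\dots\cup U_h$.
\item[(b)] If $h\ge1$, then for every $p\in\Gamma_h\setminus\Gamma_{h-1}$ there are markings $A_p,B_p$ living on $\Gamma_{h-1}$ with $p+A_p\reach B_p$.
\end{itemize}

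Let $C^0_j=F_j$, make this sequence uniform, and put $\Gamma=\Gamma_0=U_0$. Then claim (1) holds for every remaining index $m$. Moreover, the number of tokens of $F_j$ outside $\Gamma_0$ is a constant $z$.

Suppose that $\Gamma_h$ has been constructed and that some $p_0\in X$ is not in $\Gamma_h$. Let $\theta_j=\min(b_j,I_j(p_0)-1)$. Since $\theta_j\to\infty$, we may assume $\theta_j\ge z$. Consider the last marking of $\rho_j$ in which some place outside $\Gamma_h$ has more than $\theta_j$ tokens. It exists, because $I_j$ is such a marking, and it is not the final marking. Let $C^{h+1}_j$ be its successor in $\rho_j$. One step removes a bounded number of tokens, so the number of tokens of $C^{h+1}_j$ outside $\Gamma_h$ tends to infinity. Make this sequence uniform. Then $\Gamma_{h+1}:=\Gamma_h\cup U_{h+1}$ is strictly larger than $\Gamma_h$, and (a) holds.

To prove (b), let $p\in U_{h+1}\setminus\Gamma_h$ and fix $j$ with $C^{h+1}_j(p)>z$. From $C^{h+1}_j$ on, every place outside $\Gamma_h$ holds at most $\theta_j\le b_j$ tokens. Since $\rho_j$ is $b_j$-free, each of the remaining steps consumes at most one token outside $\Gamma_h$. Give identities to the tokens outside $\Gamma_h$. If a step consumes one of them, call it the parent of all tokens that the step produces outside $\Gamma_h$. This turns these tokens into a forest. More than $z$ roots lie on $p$ in $C^{h+1}_j$, and at most $z$ tokens of the forest are present in $F_j$. Hence one of these roots has a tree all of whose tokens are consumed.

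Let $\sigma$ be the sequence of the steps that consume the tokens of this tree, in their original order. Apart from one token of the tree, each of them consumes only tokens on $\Gamma_h$. Let $A_p$ be the sum of the latter over all steps of $\sigma$. Then $\sigma$ can be fired from $p+A_p$, and it leads to a marking $B_p$ living on $\Gamma_h$. This proves (b). As there are finitely many places, the construction ends with $X\subseteq\Gamma_s$.

\paragraph*{Second stage: the fuel.}
Let $\rho^h_j$ be the prefix of $\rho_j$ that ends at the position selected for $C^h_j$. A finite product of well-quasi-orders is a well-quasi-order. So there are remaining indices $m<m'$ with $\rho^h_m\sqsubseteq\rho^h_{m'}$ for all $0\le h\le s$. Put
\[ \Delta=I_{m'}-I_m\qquad\text{and}\qquad P_h=C^h_{m'}-C^h_m .\]
By the Pumping Lemma and Proposition~\ref{prop:pumps}(2), each $(\Delta,P_h)$ is a pump of $\rho_m$. By (a) we have $\supp{P_h}=U_h$, and therefore $\supp{P_0+\dots+P_h}=\Gamma_h$. In particular, claim (2) holds with $G_0=P_0$.

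\paragraph*{Third stage: absorption.}
We show by induction on $h$ that for every marking $E$ living on $\Gamma_h$ there are $j_0,\dots,j_s\in\nn$ and a marking $G$ living on $\Gamma_0$ with
\begin{equation}\label{eq:absorb}
E+j_0P_0+\dots+j_sP_s\reach G .
\end{equation}
For $h=0$ take $G=E$. For $h\ge1$ let $A=\sum_{p\in\Gamma_h\setminus\Gamma_{h-1}}E(p)\,A_p$. This marking lives on $\Gamma_{h-1}$, so $A\le r(P_0+\dots+P_{h-1})$ for some $r\in\nn$. By (b) and monotonicity, $E+r(P_0+\dots+P_{h-1})$ can reach a marking $E'$ living on $\Gamma_{h-1}$. Applying the induction hypothesis to $E'$, and using monotonicity again, gives~\eqref{eq:absorb}.

Now let $E$ live on $X\subseteq\Gamma_s$. Take $j_0,\dots,j_s$ and $G$ from~\eqref{eq:absorb}, and let $J=j_0+\dots+j_s$. By Proposition~\ref{prop:pumps}(2) and (3), the pair $(E+J\Delta,\ E+\sum_h j_hP_h)$ is a pump of $\rho_m$. By Proposition~\ref{prop:pumps}(4), so is $(E+J\Delta,G)$. Adding copies of $(\Delta,G_0)$ gives claim (3) for all larger $J$.
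\end{proof}

\section{Predicates that require linear time}\label{sec:lower}

We first recall why bottlenecks are slow~\cite{CCDS17,DS18}.

\begin{lem}\label{lem:slow}
Let $C$ be a configuration of size $n\ge2$, let $b\ge1$, and let $Z$ be a set of configurations such that no $b$-free run leads from $C$ to $Z$. Put $K=2b^2|Q|^2$. Then the probability of reaching $Z$ from $C$ within time $t$ is at most $Kt/n$, and the expected time to reach $Z$ is at least $n/4K$.
\end{lem}

\begin{proof}
In any configuration, at most $b|Q|$ agents are in states that hold at most $b$ agents. So each step is a $b$-bottleneck with probability at most $b^2|Q|^2/(n(n-1))\le K/n^2$. A union bound over the first $tn$ steps gives the first claim. The second follows by taking $t=n/2K$.
\end{proof}

An input $x$ is \emph{$b$-sensitive} for $\varphi$ if there is $i$ with $x(i)\ge b$ and $\varphi(x+e_i)\ne\varphi(x)$. By definition, $\varphi$ is a counting predicate if and only if for some $b$ it has no $b$-sensitive input. So part (2) of Theorem~\ref{thm:main} follows from the next theorem.

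\begin{thm}\label{thm:lower}
Let $\prot$ be a protocol, possibly with leaders, that computes a semilinear predicate $\varphi$. There are $b,K\ge 1$ such that all $b$-sensitive inputs $x$ satisfy
\[ \Pr[T(x)\le t]\le Kt/n\quad\text{for all } t\ge0,\qquad\text{and}\qquad \Ex[T(x)]\ge n/4K .\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:slow} it suffices to find $b$ such that, for $b$-sensitive $x$, no $b$-free run leads from $I(x)$ to a $\varphi(x)$-stable configuration. Suppose there is no such $b$. Then for each $j\ge1$ there are a $j$-sensitive input $x_j$ and a $j$-free run $\rho_j$ from $I(x_j)$ to a $\varphi(x_j)$-stable configuration $F_j$.

After passing to a subsequence, there are $i$ and $\beta$ such that $x_j(i)\to\infty$ and all $x_j$ belong to the semilinear set
\[ S=\{x:\varphi(x)=\beta\text{ and }\varphi(x+e_i)=1-\beta\}.\]
We may also assume the conclusion of Proposition~\ref{prop:semilinear}. Apply the Absorption Lemma with $X=\{\iota_i\}$ and $E=\iota_i$. It provides $m<m'$, a number $J$ and a marking $G$. Put $y=x_m+J(x_{m'}-x_m)$, so that $y\in S$. By Proposition~\ref{prop:pumps}(1),
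\[ I(y+e_i)=I(x_m)+\iota_i+J\Delta\reach F_m+G .\]
Moreover, $F_m+G\le F_j$ for some $j$, and $F_j$ is $\beta$-stable. By monotonicity, no configuration reachable from $F_m+G$ contains an agent with output $1-\beta$. But $\varphi(y+e_i)=1-\beta$, so $\prot$ does not compute $\varphi$. This is a contradiction.
\end{proof}

\begin{exa}
For the parity of $x(1)$, every input with $x(1)\ge b$ is $b$-sensitive. For the majority predicate $x(1)>x(2)$, every tie $x(1)=x(2)\ge b$ is $b$-sensitive. On all these inputs, a protocol stabilizes in polylogarithmic time only with probability $(\log n)^{O(1)}/n$.
\end{exa}

\begin{rem}
Auxiliary agents can be modelled by an input on which $\varphi$ does not depend. So Theorem~\ref{thm:lower} also covers protocols that work with any nonempty group of leaders, however the size of this group is chosen as a function of the input.
\end{rem}

\section{Predicates that require only logarithmic time}\label{sec:upper}

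Part (1) of Theorem~\ref{thm:main} reduces to counting the agents of one input up to a constant. We call these agents \emph{marked}. In this section, $x$ denotes their number.

\begin{lem}[\textbf{Counting Lemma}]\label{lem:count}
For every $c\ge1$ there is a deterministic leaderless protocol with two input states, marked and unmarked, in which every state carries an \emph{estimate} in $\{0,\dots,c\}$. For $x$ marked agents among $n\ge2$, it has the following properties.
\begin{enumerate}
\item Along every run, estimates never decrease and never exceed $\min(x,c)$.
\item Every reachable configuration can reach one in which all estimates equal $\min(x,c)$.
\item The expected time until all estimates equal $\min(x,c)$ is $O(\log n)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Run $k$ copies of this protocol in parallel. In the $i$-th copy, the agents with input $i$ are marked. An agent outputs $\varphi$ of its vector of estimates. Once all estimates have their final values, the configuration is stable and its output is correct. The time needed is at most the sum of the times of the $k$ copies.
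\end{proof}

The rest of the section is devoted to the Counting Lemma. The protocol is the product of three modules. In each module, every agent maintains a nondecreasing \emph{value} which is at most $x$ on \emph{every} run. The estimate of an agent is the largest of its three values, truncated at $c$. This gives property (1). The first module always succeeds, but is slow. The second is fast when there are many marked agents, and the third is fast when there are few. If $x=0$, all estimates are correct from the start. So we assume $x\ge1$, and we may assume that $n$ is large when proving property (3).

\subsection{Schedules}
We analyse the protocol in continuous time. Each unordered pair of agents meets at the points of an independent Poisson process of rate $1/(n-1)$. We call the collection of these meetings the \emph{schedule}. In each meeting, an independent fair coin assigns the two \emph{roles}: $0$ for the initiator and $1$ for the responder. The resulting sequence of ordered pairs has the right distribution. Meetings occur at total rate $n/2$, so expected times change only by a factor of $2$.

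An agent $u$ \emph{informs} $v$ during a time interval if there are agents $u=u_0,u_1,\dots,u_r=v$ such that $u_{i-1}$ meets $u_i$, for $i=1,\dots,r$, at increasing times in the interval. Let $D=60\ln n$. A schedule is \emph{regular} if every agent informs every other agent during every interval of length $D$ contained in $[0,n]$. The following estimate is standard.

\begin{lem}\label{lem:regular}
The schedule is regular with probability $1-O(n^{-2})$.
\end{lem}

\begin{proof}
The time $B$ that a given agent needs to inform all others is a sum of independent exponential variables. Their rates are $i(n-i)/(n-1)\ge\min(i,n-i)/2$, for $1\le i<n$. Hence
\[ \Ex[e^{B/4}]\le\Big(\prod_{i=1}^{\lfloor n/2\rfloor}\frac{2i}{2i-1}\Big)^2\le 2n,\]
and $\Pr[B>D/2]\le 2n^{-6}$. Take a union bound over the $n$ agents and the at most $n$ intervals $[jD/2,(j+1)D/2]$ contained in $[0,n]$. Every interval of length $D$ in $[0,n]$ contains one of them.
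\end{proof}

\subsection{A slow module, and a module for many marked agents}

\paragraph*{Module 1: merging.}
Marked agents start with weight $1$ and the others with weight $0$. When two agents of positive weight meet, the initiator takes the sum of the two weights, truncated at $c$, and the responder takes weight $0$. The value of an agent is the largest weight it has held or heard of, and agents pass on their values whenever they meet.

Values are clearly at most $x$. From any reachable configuration, the positive weights can merge into a single weight $\min(x,c)$, which can then spread. This proves property (2).

While $r\ge 2$ agents have positive weight, merges occur at rate $r(r-1)/(2(n-1))$. So the time $T_1$ needed for all merges and the final broadcast is a sum of independent exponential variables with total mean $O(n)$. Thus $\Ex[T_1^2]=O(n^2)$. Let $T$ be the time until all estimates are correct. Then $T\le T_1$, and by the Cauchy--Schwarz inequality
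\begin{equation}\label{eq:bad}
\Ex[T\cdot\mathbf{1}_{A}]=O(1)\qquad\text{for every event $A$ of probability } O(n^{-2}).
\end{equation}
We may therefore disregard a constant number of such events.

\paragraph*{Module 2: random names.}
Each marked agent records its roles in its first $c$ meetings. The resulting word in $\{0,1\}^c$ is its \emph{name}. Every agent stores the set of completed names that it has held or heard of, and agents unite these sets when they meet. The value of an agent is the size of its set. It is at most $x$, since each marked agent has only one name.

\begin{lem}\label{lem:many}
If $x\ge\ln^2 n$, then $\Ex[T]=O(\log n)$.
\end{lem}

\begin{proof}
Fix a regular schedule. All names are completed by time $cD$, and all agents know them by time $(c+1)D$. The first $c$ meetings of an agent involve at most $c$ other agents. So we can greedily choose $x/(c+1)$ or more marked agents whose sets of first $c$ meetings are pairwise disjoint. Their names are independent and uniformly distributed. The probability that some word of $\{0,1\}^c$ is not a name is thus at most
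\[ 2^c(1-2^{-c})^{x/(c+1)}=O(n^{-2}).\]
If all words occur, then all values are $2^c\ge c$ by time $(c+1)D$. The claim follows from Lemma~\ref{lem:regular} and~\eqref{eq:bad}.
\end{proof}

\subsection{A module for few marked agents}
If $x=2$, then the two marked agents receive the same name with constant probability, and Module 2 is of no use for the expectation. In Module 3, the marked agents first toss coins tentatively and announce the results. They extend their labels only after hearing that the coins differ, and otherwise they try again. To tell the attempts apart we need a clock. We use the phase clock of~\cite{AAE08}, driven by several agents as in~\cite{GS18}, and prove the properties that we need.

\paragraph*{The clock.}
We first describe it with unbounded numbers. Every agent $u$ has a \emph{stamp} $\tau_u\in\nn$, initially $0$. When $u$ meets $v$, the new stamp of $u$ is
\[ \max(\tau_u,\tau_v)\ \text{ if $u$ is unmarked},\qquad \max(\tau_u,\tau_v+1)\ \text{ if $u$ is marked}.\]
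The stamp of $v$ is updated simultaneously by the same rule. Stamps depend only on the schedule, and not on the roles. Let $t_j$ be the first time at which some agent has stamp $j$. Put $K=130$ and $H=\lceil\ln^2 n\rceil$.

\begin{lem}\label{lem:clock}
Let $1\le x<\ln^2 n$. With probability $1-O(n^{-2})$, the schedule is regular and satisfies the following for all $0\le j\le H$.
\begin{enumerate}
\item At time $t_j+D$ all stamps are at least $j$, and $t_{j+1}\le t_j+2D$.
\item $t_{j+K}>t_j+D$.
\end{enumerate}
\end{lem}

\begin{proof}
In a regular schedule, the agent that has stamp $j$ at time $t_j$ informs all others by time $t_j+D$. Within a further time $D$ some marked agent has a meeting, after which its stamp is at least $j+1$. By induction on $j$, all these times are $O(DH)$ and so lie in $[0,n]$. This proves (1).

Call $j$ \emph{short} if $t_{j+1}-t_j\le\frac12\ln n$. Let $j\ge1$, and condition on the schedule up to time $t_j$. At that time only marked agents have stamp $j$. Let $Y(s)$ consist of the marked agents and of all agents that they inform during $(t_j,t_j+s]$. Before time $t_{j+1}$, every agent with stamp $j$ belongs to this set. The set grows at rate at most $|Y(s)|$, so $\Ex|Y(s)|\le xe^s$. At time $t_{j+1}$, a marked agent meets another agent that already belongs to the set. Such meetings occur at rate at most $x|Y(s)|/(n-1)$. So the conditional probability that $j$ is short is at most
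\[ \int_0^{\frac12\ln n}\frac{x^2e^s}{n-1}\,ds\le\frac{x^2\sqrt n}{n-1}\le n^{-1/3}.\]

Consequently, ten given positive indices are all short with probability at most $n^{-10/3}$. There are $O(H)$ ways to choose ten of them within a window $\{j,\dots,j+K-1\}$ with $j\le H$. So with probability $1-O(n^{-2})$, each such window contains at most ten short indices, even counting the index $0$. The other indices of the window number at least $120$, and together they account for more than $60\ln n=D$ time. This proves (2).
\end{proof}

Call a schedule \emph{good} if it has the properties of Lemma~\ref{lem:clock}. In a good schedule, any two stamps differ by at most $K$ until time $t_H$. Indeed, if the largest stamp is $j\ge K$, then the current time exceeds $t_{j-K}+D$, and all stamps are at least $j-K$. In particular, a meeting increases a stamp by at most $K+1$.

The \emph{round} of an agent $u$ is $\lfloor\tau_u/2K\rfloor$. In the actual protocol, stamps are stored modulo $4K$. Two agents that meet take the difference of their stamps to be the integer in $(-2K,2K]$ with the right residue. From this they determine their new stamps, whether they are in the same round, and whether they enter a new round. In a good schedule this simulates the unbounded clock exactly until time $t_H$, and no agent skips a round.

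\paragraph*{Module 3: splitting.}
Every marked agent has a \emph{label}, a binary word of length at most $c$ which is initially empty, and a bit called its \emph{coin}. Every agent has a \emph{board}, which is a set of pairs of a label and a bit, and an \emph{archive}, which is a set of labels. Initially all boards are empty, the archive of a marked agent contains the empty word, and the other archives are empty. A meeting proceeds as follows.
\begin{enumerate}
\item If the two agents are in the same round, they unite their boards.
\item They update their stamps.
\item An agent that enters a new round does the following.
\begin{itemize}
\item If it is marked, its label $w$ is shorter than $c$, and its board contains both $(w,0)$ and $(w,1)$, then it appends its coin to its label.
\item It empties its board.
\item If it is marked, it sets its coin to its role in the current meeting, and \emph{posts} the pair of its label and its coin on its board.
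\end{itemize}
\item Marked agents add their labels to their archives, and the two agents unite their archives.
\end{enumerate}
The value of an agent is the largest number of words in its archive none of which is a prefix of another.

The labels held by one agent over time form a chain in the prefix order. So incomparable labels belong to different marked agents, and values are at most $x$. This argument does not depend on the clock.

\begin{lem}\label{lem:few}
If $1\le x<\ln^2n$, then $\Ex[T]=O(\log n)$.
\end{lem}

\begin{proof}
Fix a good schedule, so that only the roles are random. Let $r_{\max}=\lfloor H/2K\rfloor-1$ and $1\le r\le r_{\max}$. By Lemma~\ref{lem:clock}, all agents enter round $r$ between the times $t_{2Kr}$ and $t_{2Kr+K}$. After that, they all stay in round $r$ until time $t_{2K(r+1)}>t_{2Kr+K}+D$. Boards are only united within a round, and the schedule is regular. So when an agent leaves round $r$, its board consists of exactly the pairs that were posted by agents entering round $r$.

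Let $W_r$ be the set of labels in these pairs. The set $W_1$ contains only the empty word. For $r<r_{\max}$, the set $W_{r+1}$ arises from $W_r$ as follows. If $w\in W_r$ is shorter than $c$ and the agents with label $w$ drew both coins, then $w$ is replaced by the two words $w0$ and $w1$. All other words remain. Hence $W_r$ is the set of leaves of a binary tree in which every inner node has two children. Its words are pairwise incomparable and have length less than $|W_r|$.

Suppose that $r<r_{\max}$ and $|W_r|<\min(x,c)$. Then two marked agents share a label $w\in W_r$, and $w$ is shorter than $c$. The set $W_r$ and the labels of the agents are determined by the coins of earlier rounds, which were drawn in earlier meetings. If the two agents enter round $r$ in the same meeting, their coins differ. Otherwise their coins are independent fair bits. So, given the coins of earlier rounds, $|W_{r+1}|>|W_r|$ has probability at least $1/2$.

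Let $R$ be the first $r\le r_{\max}$ with $|W_r|\ge\min(x,c)$, and let $R=r_{\max}+1$ if there is none. Then $R-1$ is stochastically dominated by a sum of $c$ independent geometric variables of mean $2$. It follows that $\Ex[R]\le 2c+1$. Since $r_{\max}=\Theta(\log^2n)$, it also follows that $\Pr[R>r_{\max}]=O(n^{-2})$.

If $R\le r_{\max}$, then all labels of $W_R$ exist by time $t_{2KR+K}\le 2D(2KR+K)$. After a further time $D$ they are in all archives. Hence $T=O(R\log n)$ in this case. The claim follows from Lemma~\ref{lem:clock} and~\eqref{eq:bad}.
\end{proof}

Lemmas~\ref{lem:many} and~\ref{lem:few} establish property (3). This completes the proof of the Counting Lemma and of Theorem~\ref{thm:main}. The bound is optimal, by the usual coupon collector argument.

\begin{prop}\label{prop:log}
If $\varphi$ takes both values infinitely often, then every protocol that computes $\varphi$ has expected stabilization time $\Omega(\log n)$ on infinitely many inputs.
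\end{prop}

\begin{proof}
There are infinitely many inputs $y$ for which some $i$ satisfies $y(i)\ge|y|/k$ and $O(\iota_i)\ne\varphi(y)$. Indeed, if all input states have the same output, take the inputs on which $\varphi$ has the other value. Otherwise take the inputs whose components are all equal. On such an input, all $y(i)$ agents in state $\iota_i$ have to interact. While $r$ of them have not done so, a step involves one of them with probability at most $2r/n$, and it decreases $r$ by at most two. The expected number of steps is therefore at least $\sum_{j\le y(i)/2}n/4j=\Omega(n\log n)$.
\end{proof}

\section{Lower bounds for functions and for protocols without a cut-off}\label{sec:more}

\subsection{Functions}
Protocols can also compute functions $f:\nn^k\to\nn$~\cite{CDS14,BDS17}. The result is the number of agents in a distinguished state $o$. To make room for it, each unit of input $i$ contributes a fixed nonempty multiset $V_i$ of agents, so that $I(x)=L+\sum_i x(i)V_i$. A configuration is $z$-stable if all configurations reachable from it have exactly $z$ agents in state $o$. Computation and stabilization time are then defined as for predicates.

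\begin{thm}\label{thm:functions}
Let a protocol, possibly with leaders, compute a function $f$ with semilinear graph. There are $b,K\ge1$ such that $\Pr[T(x)\le t]\le Kt/n$ for all $t\ge 0$ whenever there are $i,i'$, not necessarily distinct, with $x(i),x(i')\ge b$ and
\begin{equation}\label{eq:second}
f(x+e_i+e_{i'})-f(x+e_i)-f(x+e_{i'})+f(x)\ne0 .
\end{equation}
\end{thm}

\begin{proof}
Suppose not. As in Theorem~\ref{thm:lower}, we obtain fixed $i,i'$ and inputs $x_j$ in the semilinear set $S$ defined by~\eqref{eq:second}, with $x_j(i),x_j(i')\to\infty$. We also obtain $b_j$-free runs $\rho_j$ from $I(x_j)$ to $f(x_j)$-stable configurations $F_j$, with $b_j\to\infty$. We may assume the conclusion of Proposition~\ref{prop:semilinear}.

The Absorption Lemma with $X=\supp{V_i+V_{i'}}$ gives pumps $(\Delta,G_0)$, $(V_i+J\Delta,G_1)$ and $(V_{i'}+J\Delta,G_2)$ of $\rho_m$, with a common $J$. If $G$ lives on $\Gamma$, then $F_m+G$ lies below a stable configuration. By monotonicity, no run from $F_m+G$ changes the number of agents in $o$. So $I(y)\reach F_m+G$ implies $f(y)=F_m(o)+G(o)$.

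Let $y=x_m+2J(x_{m'}-x_m)\in S$. Adding suitable pumps, we get
\begin{align*}
f(y)&=F_m(o)+2JG_0(o), & f(y+e_i)&=F_m(o)+G_1(o)+JG_0(o),\\
f(y+e_i+e_{i'})&=F_m(o)+G_1(o)+G_2(o), & f(y+e_{i'})&=F_m(o)+G_2(o)+JG_0(o).
\end{align*}
So the left side of~\eqref{eq:second} vanishes at $y$, which contradicts $y\in S$.
\end{proof}

For example, computing $\lfloor x/2\rfloor$ requires linear expected time on all large inputs. Computing the minimum or the truncated difference of two numbers requires linear expected time on all large ties. In~\cite{BDS17} linear lower bounds for these functions are proved for leaderless protocols.

\subsection{Cut-offs}
We finally return to the rendez-vous protocols of~\cite{HS20,BER23}. Such a protocol is a Petri net whose transitions consume two tokens and produce two tokens. The configuration $C^n_\init$ has $n$ agents in a state $\init$, and $C^n_\fin$ has $n$ agents in a state $\fin$. If there is a leader, it is in its initial and final state, respectively. The protocol \emph{has a cut-off} if $C^n_\init\reach C^n_\fin$ for all sufficiently large $n$. We execute it by choosing a random pair of agents in each step, and firing a transition for this pair if there is one.

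\begin{thm}\label{thm:cutoff}
If a rendez-vous protocol, with or without a leader, has no cut-off, then there is $K$ with the following property. For all sufficiently large $n$, the probability of reaching $C^n_\fin$ from $C^n_\init$ within time $t$ is at most $Kt/n$.
\end{thm}

\begin{proof}
Suppose there is no such $K$. By Lemma~\ref{lem:slow} there are $n_1<n_2<\cdots$ and $j$-free runs from $C^{n_j}_\init$ to $C^{n_j}_\fin$. Apply the Absorption Lemma with $X=\{\init\}$. Its first claim forces $\Gamma\subseteq\{\fin\}$. We have $\Delta=\delta\cdot\init$, where $\delta=n_{m'}-n_m>0$. Transitions preserve the number of agents. So the third claim, applied to $E=e\cdot\init$, shows that $C^n_\init\reach C^n_\fin$ for $n=n_m+e+J\delta$ and all sufficiently large $J$. Letting $e$ range over $0,\dots,\delta-1$, we see that the protocol has a cut-off.
\end{proof}

Thus a protocol whose expected running time is $o(n)$ along some infinite sequence of population sizes can reach its final configuration for all but finitely many sizes.

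\section{Conclusion}\label{sec:conclusion}

The optimal stabilization time of a predicate that takes both values infinitely often is $\Theta(\log n)$ if it is a counting predicate, and $\Theta(n)$ if it is any other semilinear predicate. Leaders make no difference. This contrasts with the cut-off problem, where a leader raises the complexity from polynomial time to that of Petri net reachability.

Our results concern stabilization and a fixed number of states. The Absorption Lemma rests on Higman's lemma, and we give no explicit bound on the constants in the lower bounds. Such a bound could lead to trade-offs between time and number of states for protocols with leaders. It also remains to decide whether Theorem~\ref{thm:functions} is the only obstacle to computing functions quickly with a leader.

\end{document}
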